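\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\id}{\on{id}}
\newcommand{\ad}{\on{ad}}
\newcommand{\pr}{\on{pr}}
\newcommand{\ct}{\on{ct}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ho}{\mathbin{\widehat\otimes}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\m}{{\mathfrak m}}
\renewcommand{\a}{{\mathfrak a}}
\renewcommand{\l}{{\mathfrak l}}
\renewcommand{\k}{{\mathfrak k}}
\renewcommand{\u}{{\mathfrak u}}

\begin{document}

\title[The Enriquez--Etingof quantization theorems]
{Short proofs of the Enriquez--Etingof quantization theorems for dynamical $r$-matrices}
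\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove, in full generality, the theorems of Enriquez and Etingof on the
quantization of dynamical $r$-matrices over a nonabelian base. The pseudotwist
equation attached to an automorphism follows from a scalar identity and one
estimate on iterated integrals, without asymptotic solutions in two variables.
The results for polarized Lie algebras follow from one lemma on singular
vectors, without ABRR equations.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper, we simplify the proofs of the quantization theorems of Enriquez
and Etingof \cite{EE2}. We keep their hypotheses, and we obtain the same
explicit solutions of the dynamical pseudotwist equation
\begin{equation}\label{pseudo}
\Theta^{12,3,4}\,\Theta^{1,2,34}
=(\Phi^{-1})^{1,2,3}\,\Theta^{1,23,4}\,\Theta^{2,3,4}.
\end{equation}
The statement which they call the main result is Theorem \ref{thm:main} below;
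its proof is independent of Sections \ref{sect:pol} and \ref{sect:quad}. Those
sections treat their other quantization theorems. No result of \cite{EE2} is
used.

The $r$-matrices in question are the following. Here $c\in\CC$,
$f(x)=\pi\cot(\pi x)-1/x$, and $\lambda^\vee=(\lambda\otimes\id)(t)$ for
$\lambda\in\l^*\subset\g^*$.

\medskip

(a) A nondegenerate polarized Lie algebra $\g=\l\oplus\u_+\oplus\u_-$ has a
rational $r$-matrix $r_\l^\g$, obtained by inverting the bracket
$\u_-\times\u_+\to\l$ (Section \ref{sect:def:pol}).

\medskip

(b) If $\g$ also carries a tensor $t\in S^2(\g)^\g$ compatible with the
polarization, it has the $r$-matrix
$\rho_c=r_\l^\g+c\,(f(c\ad\lambda^\vee)\otimes\id)(t)$.

\medskip

(c) Let $t\in S^2(\g)^\g$, and let $\sigma$ be an automorphism of $(\g,t)$
such that $\g$ is the direct sum of $\l=\g^\sigma$ and
$\u=\on{Im}(\sigma-\id)$. Then $t=t_\l+t_\u$, and we have the $r$-matrix of
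\cite{AM},
$$
\rho_{\sigma,c}=c\,(f(c\ad\lambda^\vee)\otimes\id)(t_\l)
+i\pi c\Big(\frac{e^{2\pi ic\ad\lambda^\vee}\sigma+\id}
{e^{2\pi ic\ad\lambda^\vee}\sigma-\id}\otimes\id\Big)(t_\u).
$$
A nondegenerate polarization $\l=\k\oplus\m_+\oplus\m_-$ gives the further
$r$-matrix $r_\k^\l+(\rho_{\sigma,c})_{|\k^*}$.

\medskip

We now describe the proofs and their relation to earlier work.

\medskip

(a$'$) The twist $J$ quantizing $r_\l^\g$ is built from the inverse of the
Shapovalov form. We write this inverse as one geometric series
(Theorem \ref{thm:K}); the degree estimates behind it are those of
\cite{AL,EE2}. The twist equation then comes from the fusion of intertwiners.
This method is due to Etingof and Varchenko \cite{EV}, and to Donin and Mudrov
\cite{DM} for Levi subalgebras (see also \cite{M,KS}). These works, like those
based on extremal projectors \cite{Kh,H}, use a weight decomposition, which is
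not available here. In \cite{EE2}, the twist equation is checked by a
computation, and the fusion of intertwiners is deduced from it.

\medskip

(b$'$) The first simplification is that the fusion argument still works when an
arbitrary pseudotwist $\Psi$ over $\g$ is inserted in it. It then produces a
pseudotwist $\eta(\Psi)J$ over $\l$ (Theorem \ref{thm:res}). Three choices of
$\Psi$ quantize (a), (b) and the second $r$-matrix of (c). For the last two,
\cite{EE2} uses nonabelian and multicomponent versions of the equations of
\cite{ABRR}, a representation of Drinfeld's algebra $\mathcal T_4$, and an
additional differential system in two variables; none of these is needed here.
Alekseev and Calaque \cite{AC} prove existence and composition theorems without
a polarization. Their proofs rest on Fedosov's construction and quantum
reduction, whereas we need only the PBW theorem and obtain the explicit
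formulas of \cite{EE2}.

\medskip

(c$'$) The quantization of $\rho_{\sigma,c}$ is a renormalized holonomy. In
\cite{EE2}, equation (\ref{pseudo}) is obtained as in \cite{Dr}, by
constructing five asymptotic solutions of a system in two variables and
comparing them. We integrate instead around a square with one corner cut off.
For the KZ associator, a contour of this kind was used by Bordemann, Rivezzi
and Weigel \cite{BRW}, who factor the transport along each side. The second
simplification is that a single $L^1$ estimate (Lemma \ref{lem:est}) handles
all five sides, for every $\sigma$. We then take constant terms, a standard
device (see, e.g., \cite{RW}), so the divergent factors never have to be
matched. Flatness, whose verification is omitted in \cite{EE2}, is reduced to a
scalar identity by means of the eigenvalue decomposition indicated there.

\section{Dynamical pseudotwists and their classical limits}

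In this section, we recall the definitions of \cite{Xu,EE2}.

\medskip
\noindent{\it Notation.} Lie algebras are complex and finite dimensional. We
write $m,\Delta,\eps,S$ for the product, coproduct, counit and antipode of an
enveloping algebra. Superscripts give the positions of the legs of a tensor,
and juxtaposed indices indicate a coproduct, as in
$\Theta^{1,23,4}=(\id\otimes\Delta\otimes\id)(\Theta)$. If $W$ is a filtered
space, $V\ho W$ is the completion of $V\otimes W$ for the filtration
$V\otimes W_{\le n}$.

\subsection{Polarizations}\label{sect:def:pol}
A {\it polarized} Lie algebra is a direct sum of vector spaces
$\g=\l\oplus\u_+\oplus\u_-$, where the summands are subalgebras and
$[\l,\u_\pm]\subset\u_\pm$. Set $\p_\pm=\l\oplus\u_\pm$. Choose bases $(x_j)$
of $\u_+$ and $(y_i)$ of $\u_-$, and let $h_{ij}$ be the $\l$-component of
$[y_i,x_j]$. Then $\g$ is {\it nondegenerate} if $h$ is a square matrix and
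$D=\det h\in S^\cdot(\l)$ is nonzero. In that case, set
$$
\varrho=\sum_{i,j}x_j\otimes y_i\otimes(h^{-1})_{ji},
\qquad r_\l^\g=\varrho^{2,1}-\varrho .
$$

Let $\wh U$ be the microlocalization of $U(\l)$ at $D$ (\cite{Spr}). It is a
complete separated $\mathbb Z$-filtered algebra containing $U(\l)$, and
$\on{gr}\wh U=S^\cdot(\l)[1/D]$. By its universal property, $S$ extends to a
filtered antiautomorphism of $\wh U$, and $\Delta$ extends to a filtered
coassociative algebra morphism $\wh U\to U(\l)\ho\wh U$. If $k$ has degree $n$,
then $S(k)=(-1)^nk$ and $\Delta(k)=1\otimes k$ modulo terms of lower degree.

\subsection{Pseudotwists}
Let $\l\subset\g$, let $R$ be $U(\l)$ or $\wh U$, and let $\kappa$ be a formal
variable. We filter $(U(\g)^{\otimes2}\ho R)[[\kappa]]$ using the degree in $R$
and $\deg\kappa=-1$.

\begin{definition}
A {\it pseudotwist over $\l$} with associator
$\Phi\in U(\g)^{\otimes3}[[\kappa]]^\times$ is an $\l$-invariant solution
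$\Theta\in(U(\g)^{\otimes2}\ho R)[[\kappa]]$ of (\ref{pseudo}). It
{\it quantizes} $\rho$ if $\Theta-1$ has degree $\le-1$, and its symbol
$\theta$ of degree $-1$ satisfies $(\theta^{2,1}-\theta)_{|\kappa=c}=\rho$.
\end{definition}

To recover the usual formulation, set $\kappa=\hbar c$ and regard $\hbar x$,
for $x\in\l$, as a linear function on $\l^*$. Then
$\Theta=1+\hbar\,\theta_{|\kappa=c}+O(\hbar^2)$.

\begin{remark}
Using $\theta-\theta^{2,1}$, as in \cite{EE2}, replaces each $r$-matrix by its
negative. This overall sign is not uniform in \cite{EE2} (compare Sections 1.1
and 1.5.2 there). Our choice gives the formulas (a), (b), (c) as written above.
\end{remark}

\section{Twists and pseudotwists for a polarized Lie algebra}\label{sect:pol}

In this section, $\g=\l\oplus\u_+\oplus\u_-$ is nondegenerate. We invert the
Shapovalov form, describe the singular vectors, and deduce that pseudotwists
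over $\g$ restrict to pseudotwists over $\l$.

\subsection{Inversion of the Shapovalov form}
Define $H:U(\g)\to U(\l)$ by $H(z_+z_0z_-)=\eps(z_+)\eps(z_-)z_0$ for
$z_\pm\in U(\u_\pm)$, $z_0\in U(\l)$. It is a map of $U(\l)$-bimodules. All
$\wh U$-modules below are filtered, complete and separated.

\begin{theorem}[\cite{EE2}, Theorem 2.1]\label{thm:K}
There is exactly one
$K=\sum_ia_i\otimes b_i\otimes k_i\in(U(\u_+)\otimes U(\u_-))\ho\wh U$ with
\begin{equation}\label{K1}
\sum_iH(ya_i)\,k_i\,H(b_ix)=H(yx)\qquad(y\in U(\p_-),\ x\in U(\p_+)).
\end{equation}
It is $\l$-invariant, and for $y\in U(\u_-)$, $x\in U(\u_+)$,
\begin{equation}\label{K2}
\sum_iH(ya_i)k_i\otimes b_i=1\otimes y,\qquad
\sum_ia_i\otimes k_iH(b_ix)=x\otimes1 .
\end{equation}
Moreover $K=\sum_{n\ge0}K_n$, where
$K_n\in U(\u_+)_{\le n}\otimes U(\u_-)_{\le n}\otimes\wh U_{\le-n}$ has image
$\varrho^n/n!$ in $S^n(\u_+)\otimes S^n(\u_-)\otimes\on{gr}_{-n}\wh U$.
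\end{theorem}

\begin{proof}
Let $(x_\beta)$, $(y_\alpha)$ be the PBW bases of $U(\u_+)$, $U(\u_-)$, with
degrees $|\beta|$, $|\alpha|$. Set $Q_{\alpha\beta}=H(y_\alpha x_\beta)$, and
identify $K=\sum x_\beta\otimes y_\alpha\otimes K_{\beta\alpha}$ with a matrix
whose entries tend to $0$. Then (\ref{K1}) reads $QKQ=Q$, and (\ref{K2}) reads
$QK=1$, $KQ=1$. Let $Q_{n,n'}$ be the finite block of $Q$ with $|\alpha|=n$,
$|\beta|=n'$.

Since $H$ kills $U(\g)\u_-$, we have
$Q_{\alpha\beta}=H(\ad(y_\alpha)x_\beta)$, which has degree $\le|\beta|$. The
same argument on the other side gives $\deg Q_{n,n'}\le\min(n,n')$. Now expand
$\ad y_{i_1}\cdots\ad y_{i_n}(x_{j_1}\cdots x_{j_n})\in S^n(\g)$ by the Leibniz
rule. A term contributes to $S^n(\l)$ only if every $x_j$ is acted on, hence
acted on exactly once. So the symbol of $Q_{n,n}$ has the entries
$\sum_{w\in S_n}h_{i_1j_{w(1)}}\cdots h_{i_nj_{w(n)}}$. The inverse of this
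pairing is $\varrho^n/n!$, as one sees in bases over $S^\cdot(\l)[1/D]$ which
are dual for $h$. Since $\wh U$ is complete, $Q_{n,n}$ has an inverse of degree
$\le-n$ with that symbol.

We now expand $Q^{-1}$ around the diagonal blocks. Set
$$
K=\sum(-1)^k\,Q_{n_0,n_0}^{-1}Q_{n_0,n_1}Q_{n_1,n_1}^{-1}\cdots
Q_{n_{k-1},n_k}Q_{n_k,n_k}^{-1},
$$
where the sum is over all $k\ge0$ and $n_0,\dots,n_k\ge0$ with
$n_{i-1}\ne n_i$, and each term is placed in the block $(n_0,n_k)$. The degree
of a term is at most
$$
-\sum_{i=0}^kn_i+\sum_{i=1}^k\min(n_{i-1},n_i)
=-\frac12\Big(n_0+\sum_{i=1}^k|n_i-n_{i-1}|+n_k\Big).
$$
This is $\le-\max_in_i$ and $\le-k/2$. So the series converges, and $QK=KQ=1$
by telescoping. Let $K_n$ be the sum of the terms with $\max_in_i=n$. In the
block $(n,n)$, only the term with $k=0$ reaches the degree $-n$, so $K_n$ has
the stated image.

Next, $Q$ can be cancelled:
\begin{equation}\label{cancel}
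Qv=0\ \Rightarrow\ v=0,\qquad vQ=0\ \Rightarrow\ v=0,
\end{equation}
where $v$ is a column (resp., a row) whose entries tend to $0$ in a left
(resp., right) $\wh U$-module. Indeed,
$\deg(K_{\gamma\alpha}Q_{\alpha\beta}v_\beta)\le
\min(0,|\beta|-|\alpha|)+\deg v_\beta$. So the double series $KQv$ may be
summed in either order, and $K(Qv)=v$. Rows are treated in the same way.

By (\ref{cancel}), $QK'Q=0$ implies $K'=0$. This proves uniqueness. It also
proves invariance: $H$ commutes with $\ad\l$, so we may take $K'=\ad(l)K$ for
$l\in\l$.
\end{proof}

Define
$$
J=J_\l^\g=\sum_i(a_i\otimes S(b_i)\otimes1)\cdot\big(1\otimes\Delta(S(k_i))\big)
\in U(\g)^{\otimes2}\ho\wh U_{\le0}.
$$
Since $Q_{0,n}$ and $Q_{n,0}$ vanish for $n>0$, we have $K_0=1$ and
$K_1=Q_{1,1}^{-1}$. The two antipodes contribute two signs, so $J-1$ has degree
$\le-1$ and symbol $\varrho$.

\subsection{Singular vectors and intertwiners}
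Let $W$ be a left $\wh U$-module, and let $\u_+$ act on it by zero. Since
$\g\,U(\u_-)\subset U(\u_-)\,\g$, the elements of $\g$ act on
$U(\g)\otimes_{U(\p_+)}W=U(\u_-)\otimes W$ with degree $\le1$. So
$M(W):=U(\u_-)\ho W$ is a $\g$-module. The map
$\pr=\eps\otimes\id:M(W)\to W$ is $\l$-linear, kills $\u_-M(W)$, and satisfies
$\pr(S(z)w)=S(H(z))w$ for $z\in U(\g)$, $w\in W$.

Let $V$ be a $\g$-module. A vector of $V\ho M(W)$ is {\it singular} if it is
killed by the diagonal action of $\u_+$. We still write $\pr$ for
$\id\otimes\pr$.

\begin{lemma}\label{lem:sing}
Each $w\in V\ho W$ is the image under $\pr$ of exactly one singular vector,
namely $\phi(w)=\sum_i(a_i\otimes S(b_i)S(k_i))w$.
\end{lemma}

\begin{proof}
For $x\in U(\u_+)$ and $v\in V\ho M(W)$, set $(x,v)=\pr((1\otimes S(x))v)$.
Write $v=\sum_\alpha(1\otimes S(y_\alpha))v_\alpha$, where $v_\alpha\to0$ in
$V\ho W$. Then $(x_\beta,v)=\sum_\alpha(1\otimes S(Q_{\alpha\beta}))v_\alpha$.
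By (\ref{cancel}), applied to the right action through $S$, the function
$(\cdot,v)$ determines $v$. By (\ref{K2}), $(x,\phi(w))=(x\otimes1)w$; in
particular $\pr\phi(w)=w$.

For $u\in\u_+$, we have $(x,u\cdot v)=(u\otimes1)(x,v)-(ux,v)$. Hence $v$ is
singular if and only if $(x,v)=(x\otimes1)\pr(v)$ for all $x$, that is, if and
only if $v=\phi(\pr v)$.
\end{proof}

From now on, all maps are required to raise degrees by a bounded amount. We
view $V\ho W$ as a $\wh U$-module through $\Delta$. Being inverse to $\pr$, the
map $\phi$ is $\l$-linear. It has degree $\le0$ and its values are singular, so
it extends to a $\g$-map
$$
\phi=\phi_{V,W}:M(V\ho W)\to V\ho M(W).
$$
If $F:M(W')\to V\ho M(W)$ is a $\g$-map, set
$\langle F\rangle=\pr\circ F_{|W'}$. This map is $\l$-linear. The vectors of
$F(W')$ are singular, so Lemma \ref{lem:sing} gives
\begin{equation}\label{univ}
F=\phi\circ M(\langle F\rangle).
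\end{equation}
In particular, for any $\l$-map $g:W\to W$,
\begin{equation}\label{nat}
(\id\otimes M(g))\circ\phi=\phi\circ M(\id\otimes g).
\end{equation}

Given $\g$-modules $V_1,V_2,\dots$, we write $\phi_1,\phi_{12},\dots$ for the
maps $\phi$ which move $V_1,V_1\otimes V_2,\dots$ out of $M$, and we omit
identity factors. For $y\in U(\u_-)$, we have $\pr\phi(yw)=(y\otimes1)w$.
Applying this to $\phi_2$, and inserting the formula for $\phi_1$, we get
\begin{equation}\label{fusion}
\langle\phi_2\phi_1\rangle=J\quad\text{on }(V_1\otimes V_2)\ho W .
\end{equation}

\subsection{Restriction of pseudotwists}
Let $\a$ be a Lie algebra containing $\g$. As in \cite{EE2}, define
$\eta:U(\a)^{\otimes2}\otimes U(\g)\to U(\a)^{\otimes2}\otimes U(\l)$ by
$$
\eta(\xi\otimes z_-z_0z_+)=\eps(z_-)\,\xi\,\Delta(S(z_+))\otimes z_0 .
$$
Let $V_1,V_2$ be $\a$-modules, and let $v\in(V_1\otimes V_2)\ho M(W)$ be
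singular. Then $(1\otimes1\otimes z_+)v=(\Delta(S(z_+))\otimes1)v$, so
\begin{equation}\label{eta}
\pr(\Xi v)=\eta(\Xi)\pr(v)\qquad(\Xi\in U(\a)^{\otimes2}\otimes U(\g)).
\end{equation}
Invariant elements preserve singular vectors. Taking $V_i=U(\a)$, $W=\wh U$ and
$v=\phi(1)$, we see that {\it $\eta$ is an algebra morphism on the
$\g$-invariants.}

\begin{theorem}\label{thm:res}
Let $\Psi\in(U(\a)^{\otimes2}\otimes U(\g))[[\kappa]]$ be a pseudotwist over
$\g$. Then $\bar J=\eta(\Psi)J$ is a pseudotwist over $\l$ with the same
associator. If $\Psi$ quantizes $\rho$, then $\bar J$ quantizes
$r_\l^\g+\rho_{|\l^*}$.
\end{theorem}

\begin{proof}
We apply the above formulas to each coefficient in $\kappa$. The map
$\Psi\phi_2\phi_1$ is $\g$-linear, and
$\langle\Psi\phi_2\phi_1\rangle=\bar J$ by (\ref{fusion}) and (\ref{eta}). So
$\bar J$ commutes with $\l$, and (\ref{univ}) gives
\begin{equation}\label{key}
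\Psi\,\phi_2\phi_1=\phi_{12}\,M(\bar J).
\end{equation}
Now take three modules. Being a $\g$-map, $\phi_3$ intertwines the action of
$\Psi$ on $(V_1\otimes V_2)\ho M(V_3\ho W)$ with $\Psi^{1,2,34}$. Using
(\ref{key}) four times and (\ref{nat}) once, we get
\begin{align*}
\Psi^{12,3,4}\Psi^{1,2,34}\phi_3\phi_2\phi_1
&=\Psi^{12,3,4}\phi_3\phi_{12}M(\bar J^{1,2,34})
=\phi_{123}M(\bar J^{12,3,4}\bar J^{1,2,34}),\\
\Psi^{1,23,4}\Psi^{2,3,4}\phi_3\phi_2\phi_1
&=\Psi^{1,23,4}\phi_{23}\phi_1M(\bar J^{2,3,4})
=\phi_{123}M(\bar J^{1,23,4}\bar J^{2,3,4}).
\end{align*}
By hypothesis, the first line is $(\Phi^{-1})^{1,2,3}$ times the second. Apply
$\langle\,\cdot\,\rangle$, take $V_i=U(\a)$ and $W=\wh U$, and evaluate at $1$.
This gives (\ref{pseudo}) for $\bar J$.

Finally, $\eta$ does not raise degrees, and it acts on symbols as the
restriction to $\l^*$. So if $\Psi-1$ has symbol $\theta$, then $\bar J-1$ has
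symbol $\theta_{|\l^*}+\varrho$.
\end{proof}

The choice $\Psi=\Phi=1$ gives:

\begin{corollary}[\cite{EE2}, Proposition 2.5 and Corollary 2.6]
We have $J^{12,3,4}J^{1,2,34}=J^{1,23,4}J^{2,3,4}$, and $J$ quantizes
$r_\l^\g$.
\end{corollary}

\section{The pseudotwist of a quadratic polarized Lie algebra}\label{sect:quad}

In this section, $\g$ is as in Section \ref{sect:pol}, and $t\in S^2(\g)^\g$
has the form $t_\l+s+\bar s$, where $t_\l\in S^2(\l)$, $s\in\u_+\otimes\u_-$
and $\bar s=s^{2,1}$. The definition of $\eta$ gives
\begin{equation}\label{etat}
\eta(t^{1,2})=t^{1,2},\qquad
\eta(t^{2,3})=t_\l^{2,3}-s^{1,2}-m(\bar s)^{(2)} .
\end{equation}

Let $\Phi(A,B)$ be a Lie associator (\cite{Dr}), and set
$\Phi_\kappa(A,B)=\Phi(\kappa A,\kappa B)$. We use the following parts of the
definition. First, $\log\Phi$ is a Lie series without linear terms. Second, the
pentagon relation holds; it implies that $\Phi_\kappa(t^{1,2},t^{2,3})^{-1}$ is
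a pseudotwist over $\g$ with associator $\Phi_\kappa(t^{1,2},t^{2,3})$. Third,
the hexagon relations hold:
\begin{equation}\label{hex}
\Phi(B,C)=e^{\nu C}\,\Phi(A,C)\,e^{\nu A}\,\Phi(A,B)^{-1}e^{\nu B}
\qquad(C=-A-B,\ \nu=\pm\pi i).
\end{equation}

\begin{theorem}[\cite{EE2}, Theorem 3.2 and Proposition 3.3]
The element
$$
\Phi_\kappa\big(t^{1,2},\,t_\l^{2,3}-s^{1,2}-m(\bar s)^{(2)}\big)^{-1}J
$$
is a pseudotwist over $\l$ with associator $\Phi_\kappa(t^{1,2},t^{2,3})$. It
quantizes $\rho_c$.
\end{theorem}

\begin{proof}
Set $\Psi=\Phi_\kappa(t^{1,2},t^{2,3})^{-1}$. Since $\eta$ is multiplicative on
invariants, (\ref{etat}) shows that our element is $\eta(\Psi)J$. By Theorem
\ref{thm:res}, it only remains to find the classical limit of $\Psi$. This is
known from \cite{EE1}; we include the computation.

Modulo terms of degree $\ge2$ in $A$, write $\Phi=1+g(x)A$ with $x=\ad B$, and
set $d(x)=g(-x)-g(x)+1/x$. The right side of (\ref{hex}) is then
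$1+(e^{-\nu x}(d(x)+\nu)-1/x)A$. It is the same for both signs of $\nu$, so
$d(x)=\pi\cot(\pi x)$, that is, $g(-x)-g(x)=f(x)$.

Now $\kappa t^{1,2}$ has degree $-1$ and $\kappa t^{2,3}$ has degree $0$. On
symbols, $\ad(\kappa t^{2,3})$ acts as $\id\otimes a$, where
$a=\kappa\ad\lambda^\vee$. Hence $\Psi-1$ has degree $\le-1$, with symbol
$\theta=-\kappa(\id\otimes g(a))(t)=-\kappa(g(-a)\otimes\id)(t)$. Therefore
$\theta^{2,1}-\theta=\kappa(f(a)\otimes\id)(t)$.
\end{proof}

\section{The pseudotwist of an automorphism}

In this section, $\g$ is any Lie algebra, $t\in S^2(\g)^\g$ may be degenerate,
and $\sigma\in\on{Aut}(\g,t)$ is such that $\sigma-\id$ is invertible on
$\g/\g^\sigma$. We define $\l,\u,t_\l,t_\u$ as in (c). We do not assume that
$\sigma$ is semisimple.

\subsection{Statement of the main result}
Order $\CC$ lexicographically, comparing real parts first. Let $\ell$ and $L$
be the operators on $\g$ such that $e^{2\pi i\ell}=e^{2\pi iL}=\sigma$, and
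whose eigenvalues $\alpha$ satisfy $0\le\alpha<1$ and $0<\alpha\le1$
respectively. They are polynomials in $\sigma$, so they commute with $\ad\l$.
They agree on $\u$, while $\ell=0$ and $L=1$ on $\l$. Set
$$
X(z)=\frac{(z^L\otimes\id)(t)}{z-1},\qquad C_\l=\tfrac12m(t_\l),\qquad
\Lambda=t_\l+C_\l\otimes1,
$$
and consider the following equation in
$(U(\g)^{\otimes2}\otimes U(\l))[[\kappa]]$:
\begin{equation}\label{ode}
z\frac{dG}{dz}=\kappa\big(X(z)^{1,2}+\Lambda^{2,3}\big)G .
\end{equation}

We integrate it along the path $z=e^{-\zeta w}$, $0<w<\infty$, with
$\log z=-\zeta w$. The number $\zeta$ is chosen so that $z$ and $z^L$ tend to
$0$ exponentially as $w\to\infty$. If $\sigma$ has no positive eigenvalue on
$\u$, we take $\zeta=1$, and the path is the segment $]0,1[$. Otherwise $L$ may
have eigenvalues $ib$ with $b>0$, which forces the path to spiral, and we take
$\zeta=1-i\zeta'$ with $\zeta'>0$ small.

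Let $G_0$, $G_1$ be the solutions such that
$G_0=z^{\kappa\Lambda^{2,3}}(1+o(1))$ as $z\to0$, and
$G_1=(1-z)^{\kappa t^{1,2}}(1+o(1))$ as $z\to1$ (they are constructed in
Section \ref{sect:ct}). The {\it renormalized holonomy} of (\ref{ode}) is
$\Psi_\kappa=G_1^{-1}G_0$. In the same way, the KZ associator
$\Phi_\kappa^{\rm KZ}$ is the renormalized holonomy along $]0,1[$ of
\begin{equation}\label{KZ}
\frac{dF}{dv}=\kappa\Big(\frac{t^{1,2}}v+\frac{t^{2,3}}{v-1}\Big)F .
\end{equation}

\begin{theorem}[\cite{EE2}, Theorem 4.6 and Proposition 4.7]\label{thm:main}
$\Psi_\kappa$ is a pseudotwist over $\l$ with associator
$\Phi_\kappa^{\rm KZ}$. It quantizes $\rho_{\sigma,c}$.
\end{theorem}

\begin{corollary}[\cite{EE2}, Proposition 4.10]
Let $\l=\k\oplus\m_+\oplus\m_-$ be a nondegenerate polarization such that
$t_\l=t_\k+s+\bar s$, as in Section \ref{sect:quad}. Then
$\eta(\Psi_\kappa)J_\k^\l$ is a pseudotwist over $\k$ with associator
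$\Phi_\kappa^{\rm KZ}$, and it quantizes $r_\k^\l+(\rho_{\sigma,c})_{|\k^*}$.
Moreover, $\eta(\Psi_\kappa)$ is the renormalized holonomy of (\ref{ode}) with
$\Lambda^{2,3}$ replaced by
$$
t_\k^{2,3}-s^{1,2}+\tfrac12m(t_\k+s-\bar s)^{(2)} .
$$
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:res} to $\k\subset\l\subset\g$. The map $\eta$ is
multiplicative on $\l$-invariants and fixes $X(z)^{1,2}$ and $t^{1,2}$. By
(\ref{etat}), it takes $\Lambda^{2,3}$ to the displayed element.
\end{proof}

The rest of the section proves Theorem \ref{thm:main}.

\subsection{A flat connection}

\begin{lemma}\label{lem:flat}
For $x,y$ on the path, the following elements of
$U(\g)^{\otimes3}\otimes U(\l)$ commute:
$$
X(x)^{1,2}+X(xy)^{1,3}+\Lambda^{23,4},\qquad
X(xy)^{1,3}+X(y)^{2,3}+\Lambda^{3,4}.
$$
\end{lemma}

\begin{proof}
We have $\Lambda=\Delta(C_\l)-1\otimes C_\l$, and $C_\l$ is central in $U(\l)$.
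So $\Lambda^{23,4}=\Lambda^{2,34}+\Lambda^{3,4}$, and the two summands commute.
Since $X$ is $\l$-invariant, $X(y)^{2,3}$ commutes with $\Lambda^{23,4}$. The
commutator in question is therefore
\begin{equation}\label{cyb}
[X(x)^{1,2},X(y)^{2,3}]+[X(x)^{1,2},X(xy)^{1,3}]
+[X(xy)^{1,3},X(y)^{2,3}-t_\l^{2,3}] .
\end{equation}

We use the following fact: a vector fixed by $e^{2\pi iN}$ is a sum of
eigenvectors of $N$ with integer eigenvalues. Subscripts will indicate the
tensor factor on which an operator acts. The eigenvalues of $L_1+\ell_2$ lie
strictly between $0$ and $2$, so
\begin{equation}\label{Lt}
(L_1+\ell_2)t=t .
\end{equation}
Hence $(z-1)X(z)=z^{L_1}t=z^{1-\ell_2}t$. Also
$(z-1)(X(z)-t_\l)=z^{\ell_1}t$.

Set $Z=[t^{1,2},t^{2,3}]=-[t^{1,2},t^{1,3}]=-[t^{1,3},t^{2,3}]$ and
$N=L_1+\ell_2+\ell_3$. In each term of (\ref{cyb}), let the operators act on
the two factors in which no bracket is taken. After multiplication by
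$(x-1)(y-1)(xy-1)$, the sum becomes
$$
x^{L_1}y^{1-\ell_3}\big((xy-1)-x^{2-N}(y-1)-y^{N-1}(x-1)\big)Z .
$$
The eigenvalues of $N$ lie strictly between $0$ and $3$, and
$e^{2\pi iN}Z=Z$. So $Z$ is a sum of eigenvectors with $N=1$ or $N=2$. For
both values, the expression in parentheses is zero.
\end{proof}

Set $\wt X(w)=-\zeta X(e^{-\zeta w})$ and $\wt\Lambda=-\zeta\Lambda$. Then
(\ref{ode}) reads $dG=\kappa(\wt X(w)^{1,2}+\wt\Lambda^{2,3})G\,dw$. The
function $\wt X(w)-t/w$ is analytic at $0$, and $\wt X$, $\wt X'$ decay
exponentially at $\infty$. On the quadrant $p,q>0$, consider the form
$$
\omega=\big(\wt X(p)^{1,2}+\wt\Lambda^{23,4}\big)dp
+\big(\wt X(q)^{2,3}+\wt\Lambda^{3,4}\big)dq+\wt X(p+q)^{1,3}\,d(p+q).
$$
It is closed, and $\omega\wedge\omega=0$ by Lemma \ref{lem:flat}. So the
holonomy of $dG=\kappa\omega G$ along a path depends only on its endpoints.

\subsection{Constant terms of holonomies}\label{sect:ct}
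All estimates below are meant separately for each coefficient in $\kappa$; each
coefficient takes its values in a finite dimensional space. Call a function of
$T\gg0$ {\it negligible} if it is $O(e^{-\delta T})$ for some $\delta>0$. Call
it {\it tame} if it is the sum of a polynomial in $T$ and a negligible
function. This polynomial is unique, and we denote its constant term by $\ct$.
Tame functions form an algebra, and $\ct$ is an algebra morphism. By the
holonomy of a form $\omega$, we mean that of $dG=\kappa\omega G$.

\begin{lemma}\label{lem:est}
Let $\omega_T,\omega'_T$ be $1$-forms on an interval $I_T$, with values in a
fixed finite dimensional subspace of an algebra. Assume that
$\int\|\omega_T\|=O(T)$ and that $\int\|\omega_T-\omega'_T\|$ is negligible.
Then the difference of their holonomies is negligible.
\end{lemma}

\begin{proof}
The coefficient of $\kappa^n$ in a holonomy is an $n$-fold iterated integral.
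Replacing $\omega_T$ by $\omega'_T$ in one factor at a time changes it by
$O(T^{n-1}\int\|\omega_T-\omega'_T\|)$.
\end{proof}

If $G$ solves (\ref{ode}), then $z^{-\kappa\Lambda^{2,3}}G$ solves a linear
equation in $w$ whose coefficient decays exponentially at $\infty$. Likewise,
$(\zeta w)^{-\kappa t^{1,2}}G$ solves one whose coefficient is bounded by a
power of $|\log w|$ at $0$; note that $1-z=\zeta w(1+O(w))$. Iterated
integration from these endpoints constructs $G_0$ and $G_1$, and gives
$$
G_0=e^{\kappa w\wt\Lambda^{2,3}}\big(1+O(e^{-\delta w})\big)\ \ (w\to\infty),
\qquad
G_1=(\zeta w)^{\kappa t^{1,2}}\big(1+O(w^{1/2})\big)\ \ (w\to0).
$$
These solutions are $\l$-invariant, hence so is $\Psi_\kappa$.

Set $\tau=e^{-T}$. For $k=1,2$, the holonomy of (\ref{ode}) from $w=T$ to
$w=\tau^k$ is $G_1(\tau^k)\Psi_\kappa G_0(T)^{-1}$. So it is tame, with
constant term
$$
\wt\Psi=\zeta^{\kappa t^{1,2}}\Psi_\kappa .
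$$
In the same way, the holonomy of (\ref{KZ}) from $1/(1+\tau)$ to
$\tau/(1+\tau)$ is tame, with constant term $(\Phi_\kappa^{\rm KZ})^{-1}$.

\subsection{Proof of the pseudotwist equation}
We join $(T,T)$ to $(\tau^2,\tau)$ by two broken lines, made of two and of
three segments. On each segment, we compare $\omega$ with a form $\omega'$:
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
&\text{segment}&\omega'&\ct\text{ of the holonomy}\\ \hline
1&(T,T)\to(\tau^2,T)&(\wt X(p)^{1,2}+\wt\Lambda^{23,4})\,dp&\wt\Psi^{1,2,34}\\
2&(\tau^2,T)\to(\tau^2,\tau)&(\wt X(q)^{12,3}+\wt\Lambda^{3,4})\,dq&\wt\Psi^{12,3,4}\\ \hline
3&(T,T)\to(T,\tau^2)&(\wt X(q)^{2,3}+\wt\Lambda^{3,4})\,dq&\wt\Psi^{2,3,4}\\
4&(T,\tau^2)\to(\tau,\tau^2)&(\wt X(p)^{1,23}+\wt\Lambda^{23,4})\,dp&\wt\Psi^{1,23,4}\\
5&(\tau,\tau^2)\to(\tau^2,\tau)&t^{1,2}\,dp/p+t^{2,3}\,dq/q&(\Phi_\kappa^{\rm KZ})^{-1}
\end{array}
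$$

The last column, for $\omega'$, comes from Section \ref{sect:ct}. Indeed, rows
2, 3 and 4 are images of (\ref{ode}) under algebra morphisms. So is row 1,
apart from the summand $\wt\Lambda^{3,4}$ of $\wt\Lambda^{23,4}$. This summand
commutes with the other terms, and contributes a factor
$e^{\kappa(\tau^2-T)\wt\Lambda^{3,4}}$ with constant term $1$. Row 5 is
(\ref{KZ}) with $v=p/(p+q)$, since $p+q$ is constant on that segment.

On each segment, $\int\|\omega\|=O(T)$, and $\int\|\omega-\omega'\|$ is
negligible:
\begin{itemize}
\item on segments 1 and 3, it is at most $\int_T^\infty\|\wt X(w)\|dw$;
\item on segments 2 and 4, it is
$\int_\tau^T\|\wt X(w+\tau^2)-\wt X(w)\|dw
\le\tau^2\int_\tau^\infty\|\wt X'(w)\|dw=O(\tau)$;
\item on segment 5, the integrand is bounded and the length is $O(\tau)$.
\end{itemize}
By Lemma \ref{lem:est}, the last column is also valid for $\omega$. The
holonomies of $\omega$ along the two broken lines are equal. Applying $\ct$, we
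get
$$
\wt\Psi^{12,3,4}\,\wt\Psi^{1,2,34}
=(\Phi_\kappa^{\rm KZ})^{-1}\,\wt\Psi^{1,23,4}\,\wt\Psi^{2,3,4}.
$$
If $\zeta=1$, this is (\ref{pseudo}) for $\Psi_\kappa$. In general, $t$
commutes with $\Delta(U(\g))$, and $\Omega=t^{1,2}+t^{1,3}+t^{2,3}$ commutes
with $\Phi_\kappa^{\rm KZ}$. So each side is $\zeta^{\kappa\Omega}$ times the
corresponding side of (\ref{pseudo}) for $\Psi_\kappa$. \qed

\subsection{The classical limit}
We compute as in \cite{EE2}. Set $E=z^{-\kappa\Lambda^{2,3}}G_0$. Then
$$
z\frac{dE}{dz}=\kappa\,z^{-\kappa\ad\Lambda^{2,3}}\big(X(z)^{1,2}\big)E,
\qquad E(0)=1,\qquad
\Psi_\kappa=\lim_{z\to1}(1-z)^{-\kappa t^{1,2}}E(z).
$$
The operator $\kappa\ad\Lambda^{2,3}$ has degree $\le0$. It acts on symbols as
$a_2$, where $a=\kappa\ad\lambda^\vee$, and $a_2X=-a_1X$. So the coefficient of
the equation has degree $\le-1$, with symbol $\kappa z^{a_1}X(z)$. Hence
$\Psi_\kappa-1$ has degree $\le-1$, and the multiple integrals in $E$ do not
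contribute to its symbol. This symbol is
$$
\theta=\kappa\big(\psi(L+a)\otimes\id\big)(t),\qquad
\psi(x)=\int_0^1\frac{z^{x-1}-1}{z-1}\,dz
=\frac{\Gamma'(x)}{\Gamma(x)}-\Gamma'(1).
$$
(The last equality is Gauss's formula. Along our path it holds for real $x>0$
by Cauchy's theorem, hence for $\on{Re}(\zeta x)>0$ by analyticity.)

By (\ref{Lt}) and the invariance of $t$, we have
$\theta^{2,1}=\kappa(\psi(1-\ell-a)\otimes\id)(t)$. Recall that
$\psi(1-x)-\psi(x)=\pi\cot(\pi x)$ and $\psi(1+x)=\psi(x)+1/x$. So the operator
$\psi(1-\ell-a)-\psi(L+a)$ equals $f(a)$ on $\l$, and on $\u$ it equals
$$
\pi\cot\pi(\ell+a)=i\pi\,\frac{e^{2\pi ia}\sigma+\id}{e^{2\pi ia}\sigma-\id}.
$$
Therefore $(\theta^{2,1}-\theta)_{|\kappa=c}=\rho_{\sigma,c}$. This completes
the proof of Theorem \ref{thm:main}. \qed

\begin{thebibliography}{ABRR}

\bibitem[AC]{AC} A. Alekseev, D. Calaque, {\it Quantization of symplectic
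dynamical $r$-matrices and the quantum composition formula,}
arXiv:math/0606498.

\bibitem[AL]{AL} A. Alekseev, A. Lachowska, {\it Invariant $*$-products on
coadjoint orbits and the Shapovalov pairing,} arXiv:math/0308100.

\bibitem[AM]{AM} A. Alekseev, E. Meinrenken, {\it Clifford algebras and the
classical dynamical Yang-Baxter equation,} Math. Res. Lett. \textbf{10} (2003),
253--268.

\bibitem[ABRR]{ABRR} D. Arnaudon, E. Buffenoir, E. Ragoucy, P. Roche,
{\it Universal solutions of quantum dynamical Yang-Baxter equations,} Lett.
Math. Phys. \textbf{44} (1998), 201--214.

\bibitem[BRW]{BRW} M. Bordemann, A. Rivezzi, T. Weigel, {\it A gentle
introduction to Drinfel'd associators,} arXiv:2304.07012.

\bibitem[DM]{DM} J. Donin, A. Mudrov, {\it Dynamical Yang-Baxter equation and
quantum vector bundles,} arXiv:math/0306028.

\bibitem[Dr]{Dr} V. Drinfeld, {\it On quasitriangular quasi-Hopf algebras and a
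group closely connected with
$\on{Gal}(\overline{\mathbb Q}/\mathbb Q)$,} Leningrad Math. J. \textbf{2}
(1991), 829--860.

\bibitem[EE1]{EE1} B. Enriquez, P. Etingof, {\it Quantization of
Alekseev-Meinrenken dynamical $r$-matrices,} arXiv:math/0302067.

\bibitem[EE2]{EE2} B. Enriquez, P. Etingof, {\it Quantization of classical
dynamical $r$-matrices with nonabelian base,} arXiv:math/0311224.

\bibitem[EV]{EV} P. Etingof, A. Varchenko, {\it Exchange dynamical quantum
groups,} Commun. Math. Phys. \textbf{205} (1999), 19--52.

\bibitem[H]{H} J. T. Hartwig, {\it ABRR summation formulas for relative
extremal projectors,} arXiv:2608.30245.

\bibitem[KS]{KS} A. Kalmykov, P. Safronov, {\it A categorical approach to
dynamical quantum groups,} arXiv:2008.09081.

\bibitem[Kh]{Kh} S. Khoroshkin, {\it Extremal projector and dynamical twist,}
Theoret. and Math. Phys. \textbf{139} (2004), 582--597.

\bibitem[M]{M} A. Mudrov, {\it On dynamical adjoint functor,} arXiv:1203.5965.

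\bibitem[RW]{RW} C. A. Rossi, T. Willwacher, {\it P. Etingof's conjecture about
Drinfeld associators,} arXiv:1404.2047.

\bibitem[Spr]{Spr} T. Springer, {\it Microlocalisation alg\'ebrique,} Lecture
Notes in Mathematics \textbf{1146}, Springer-Verlag, 299--316.

\bibitem[Xu]{Xu} P. Xu, {\it Quantum dynamical Yang-Baxter equation over a
nonabelian base,} Commun. Math. Phys. \textbf{226} (2002), 475--495.

\end{thebibliography}
\end{document}
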